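\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lg}{\mathit{Large}}
\newcommand{\Sm}{\mathit{Small}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{note}{Note}
\numberwithin{equation}{section}

\begin{document}

\title[Ax's problem with an additive character]
{Ax's Problem with an Additive Character, for Residue Rings and for Adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03B25, 03C60, 03C66; Secondary 11U05, 11R56, 11T23}

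\keywords{Decidability, Additive Characters, Continuous Logic, Residue Rings, Adeles, Feferman-Vaught Theorems}

\begin{abstract}
The class of rings $\Z/m\Z$ is decidable, and so is the class of finite fields with an additive character, taken in continuous logic. We prove that the two results cannot be combined: the rings $\Z/m\Z$ with their additive character are undecidable, for every set of moduli with unboundedly many prime factors. For finite reduced rings we find the exact boundary of decidability. For the finite adeles of a number field with Tate's character, we show that the continuous theory is equivalent to true second-order arithmetic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Ax \cite{Ax} proved that the theory of finite fields is decidable, and asked whether the same holds for the class of all rings $\Z/m\Z$. Derakhshan and Macintyre \cite{DM-ax} showed that it does. Their proof goes through the adeles, whose decidability is due to Weispfenning \cite{W}, and it rests on the method of Feferman and Vaught \cite{FV}.

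Hrushovski \cite{Hr}, motivated by Kowalski's work on exponential sums over definable sets \cite{Ko}, extended Ax's theorem in another direction, by adding an additive character. Classical logic is unsuitable for this, because a predicate for an arc of the circle yields intervals in $\F_p$, and then arithmetic. Continuous logic sees the values of the character only up to a fixed error, and in that logic finite fields with an additive character are decidable.

We settle the problem that lies at the meeting point of these two lines of work. Is the class of rings $\Z/m\Z$, with the character $\exp(2\pi i x/m)$, decidable in continuous logic? There is a companion question for the finite adeles with the character of Tate's thesis \cite{Tate}, which any model theory of adelic harmonic analysis would have to include (see \cite{D} for a survey of the model theory of adeles). We know of no earlier answer to either question. The Chinese remainder theorem and the continuous Feferman-Vaught theorems for products \cite{Gh} suggest a positive one.

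Both answers are negative. For the rings $\Z/m\Z$ we get undecidability along any set of moduli on which the number of prime factors is unbounded (Theorem \ref{thm-finite} and Corollary \ref{cor-moduli}). Among finite reduced rings, the only obstruction is the presence of many factors of large characteristic (Theorem \ref{thm-dichotomy}). The finite adeles are as complicated as they could be: their theory is equivalent to true second-order arithmetic (Theorem \ref{thm-adeles}).

The reason is that the character of a product is the \emph{sum} of the local characters. A formula cannot tell a very small local value from zero. But by quantifying over idempotents it can add many such values together, and so estimate an $\ell^1$-norm. The elements whose action by multiplication is bounded for this norm turn out to be small integers.

For the adeles we use the definitions of Boolean values and of finite sets of places inside the ring, due to Derakhshan and Macintyre \cite{DM-supp, DM-ad}. The coding of sets by quadratic residues is the one behind Duret's proof of the independence property \cite{Du}. The translation in Section \ref{sec-second} is the usual forcing translation for the infinite subsets of a countable set.

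\section{Generalities}\label{sec-general}

Rings are commutative with $1$. We write $\T=\R/\Z$, and $\|\theta\|\in[0,\frac12]$ for the distance from $\theta\in\T$ to $0$. A \emph{character} of a ring $R$ is an additive homomorphism $\psi:R\to\T$. It is \emph{primitive} if its kernel contains no nonzero ideal. The standard character
$$\psi_m:\Z/m\Z\to\T,\qquad \psi_m(x)=x/m,$$
is primitive, and so is every nontrivial character of a field.

We regard $(R,\psi)$ as a structure for continuous logic \cite{BBHU}, with the discrete metric. Formulas take values in $[0,1]$, with $1$ for truth. They are built from the following ingredients, where $t$ is a ring term.

(i) The formulas $t=0$, with values $0$ and $1$.

(ii) The formulas $g(\psi(t))$, where $g:\T\to[0,1]$ is continuous and piecewise linear with rational data.

(iii) Connectives $[0,1]^n\to[0,1]$ which are continuous and piecewise linear with rational data.

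(iv) The quantifiers $\sup$ and $\inf$.

These functions are dense among the continuous ones, so nothing depends on this choice. We write $\wedge,\vee,\exists,\forall$ for $\min,\max,\sup,\inf$, and $\neg\phi$ for $1-\phi$. Every classical formula of the language of rings is then a formula with values in $\{0,1\}$, and quantifiers may be restricted to the sets that such formulas define.

A nonempty class $\cC$ of structures is \emph{decidable} if there is an algorithm which, given a sentence $\sigma$ and a rational $\epsilon>0$, computes
$$\sup_{(R,\psi)\in\cC}\sigma^{(R,\psi)}$$
to within $\epsilon$.

For rational $0<\alpha\le\frac14$, let $\Lg_\alpha(t)$ be the formula whose value is $0$ if $\|\psi(t)\|\le\alpha$, is $1$ if $\|\psi(t)\|\ge2\alpha$, and is linear in $\|\psi(t)\|$ in between. Let $\Sm_\alpha(t)$ be its negation. Thus
\begin{align*}
\Lg_\alpha(t)=1&\Leftrightarrow\|\psi(t)\|\ge2\alpha, &
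\Lg_\alpha(t)>0&\Leftrightarrow\|\psi(t)\|>\alpha,\\
\Sm_\alpha(t)=1&\Leftrightarrow\|\psi(t)\|\le\alpha, &
\Sm_\alpha(t)>0&\Leftrightarrow\|\psi(t)\|<2\alpha.
\end{align*}

\begin{note}\label{note-reading}
Suppose $\sigma$ is built from ring formulas and the formulas $\Lg_\alpha$, $\Sm_\alpha$ by means of $\wedge,\vee,\exists,\forall$. In a finite structure, $\sigma$ has value $1$ if and only if it is true when read classically with the left-hand conditions above. It has positive value if and only if it is true when read with the right-hand conditions. This is immediate by induction, since suprema and infima are attained.
\end{note}

\section{Sums over idempotents}\label{sec-sums}

We begin with the elementary fact that lets a character measure an $\ell^1$-norm.

\begin{lem}\label{lem-sum}
Let $(t_i)_{i\in T}$ be a finite family of real numbers in $[-\frac12,\frac12]$, and put
$$N=\max_{T'\subseteq T}\Big\|\sum_{i\in T'}t_i\Big\|.$$
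If $N<\frac14$, then the positive $t_i$ have sum at most $N$ and the negative $t_i$ have sum at least $-N$. In particular $\sum_i|t_i|\le2N$. Consequently, if $\sum_i|t_i|\ge\frac12$ then $N\ge\frac14$.
\end{lem}

\begin{proof}
Suppose $N<\frac14$. Then each $|t_i|<\frac14$. Add the positive $t_i$ one at a time. The partial sums start at $0$, increase by steps less than $\frac14$, and never lie in $[\frac14,\frac34]$. So they stay below $\frac14$, and the last of them equals its own norm, which is at most $N$. The negative $t_i$ are treated in the same way.
\end{proof}

Now let $R$ be a finite ring with a primitive character $\psi$. Write
$$R=\prod_{i\in I}R_i,$$
with $R_i$ local of residue characteristic $p_i$. Idempotents of $R$ correspond to subsets of $I$. They are ordered by $f\le e\Leftrightarrow fe=f$, and the atoms correspond to the elements of $I$. If $f$ corresponds to $T'\subseteq I$, then
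$$\psi(yf)=\sum_{i\in T'}\psi(y_i),$$
where $y_i\in R_i$ is the component of $y$. So a quantifier over $f$ runs through exactly the sums in Lemma \ref{lem-sum}.

Let $S$ be the socle of $R$, that is, the annihilator of the Jacobson radical. Idempotents, atoms and $S$ are defined by ring formulas which do not depend on $R$. We have $S=\prod_i S_i$, where $S_i$ is the socle of $R_i$. It is a nonzero ideal killed by $p_i$. The restriction of $\psi$ to $R_i$ is primitive, and therefore
$$\psi(S_i)=\tfrac1{p_i}\Z/\Z.$$
If $R$ is reduced then $S=R$.

\section{Recognizing integers in a local ring}\label{sec-local}

In this section $A$ is a finite local ring with maximal ideal $\mathfrak m$, residue characteristic $p$, socle $S$ and primitive character $\psi$. Fix elements $a_0=1,a_1,\dots,a_r$ of $A$. For $y\in S$ put
$$H(y)=\max_{0\le j\le r}\|\psi(a_jy)\|,$$
and define
\begin{equation}\label{eq-delta}
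\delta=\min\{\|\psi(y)\|:\ y\in S,\ H(y)\ge\tfrac14\}.
\end{equation}
The set on the right is nonempty, because $\frac1p\Z/\Z$ has an element of norm at least $\frac13$. So $0\le\delta\le\frac12$.

\begin{lem}\label{lem-integers}
Suppose $\delta>0$. Then there are integers $n_0=1,n_1,\dots,n_r$ such that, for all $j$,
\begin{enumerate}
\item $\psi(a_jy)=n_j\psi(y)$ for all $y\in S$,
\item $a_j\equiv n_j \pmod{\mathfrak m}$,
\item $|n_js|<p/4$ for every integer $s$ with $|s|<\delta p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in S$ with $\psi(y)=0$. For each integer $t$ we have $\psi(ty)=0$, and so $H(ty)<\frac14$. Thus every multiple of $\psi(a_jy)$ has norm less than $\frac14$, which forces $\psi(a_jy)=0$. Hence
$$\psi(y)\longmapsto\psi(a_jy)$$
is a well-defined endomorphism of $\frac1p\Z/\Z$. It is multiplication by an integer $n_j$ with $|n_j|\le p/2$, and we may take $n_0=1$. This gives (1).

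By (1), the ideal $(a_j-n_j)S$ lies in the kernel of $\psi$, so it is zero. Since $S\neq0$, the element $a_j-n_j$ is not a unit. This gives (2).

For (3) we may assume $s\ge1$. Let $0\le t\le s$, and choose $y\in S$ with $\psi(y)=t/p$. Then $\|\psi(y)\|=t/p<\delta$, and so $\|n_jt/p\|<\frac14$. Lemma \ref{lem-sum}, applied to $s$ copies of $n_j/p$, now gives $s|n_j|/p<\frac14$.
\end{proof}

To lift equations from the residue field to $\Z$ we also need a bound on products. It comes from using (3) twice.

\begin{lem}\label{lem-nowrap}
Suppose $u\in S$ satisfies $H(u)<\delta$ and $\psi(a_r^3u)\neq0$. Then the integers of Lemma \ref{lem-integers} satisfy
$$|n_jn_{j'}|<p/4\qquad(0\le j,j'\le r).$$
\end{lem}

\begin{proof}
We have $\delta>0$, so Lemma \ref{lem-integers} applies. By (1), $\psi(a_r^3u)=n_r^3\psi(u)$, and hence $\psi(u)\ne0$. Write $\psi(u)=l/p$ with $1\le|l|\le p/2$. Then $|l|/p\le H(u)<\delta$, so (3) gives $|n_jl|<p/4$. It follows that
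$$|n_jl|/p=\|\psi(a_ju)\|\le H(u)<\delta.$$
Applying (3) with $s=n_jl$ we get $|n_{j'}n_jl|<p/4$, and $|l|\ge1$.
\end{proof}

\section{Undecidability for residue rings}\label{sec-finite}

\begin{thm}\label{thm-finite}
There is a computable map assigning to each polynomial $P$ over $\Z$, in any number of variables, a sentence $\sigma_P$ with the following properties.

(i) If $P$ has no zero in $\Z$, then $\sigma_P$ has value $0$ in every finite ring with a primitive character.

(ii) If $P$ has a zero in $\Z$, then there is an integer $C$ such that $\sigma_P$ has value $1$ in every finite ring with a primitive character which has at least $C$ maximal ideals of residue characteristic at least $C$.
\end{thm}

\begin{proof}
By naming subterms, replace the equation $P=0$ by a finite system $\Sigma$ of equations of the forms
$$x_j+x_{j'}=x_{j''},\qquad x_jx_{j'}=x_{j''},$$
in $x_0=1$ and unknowns $x_1,\dots,x_{r-1}$, which is solvable in $\Z$ if and only if $P=0$ is. We use one further variable, with index $r$, which does not occur in $\Sigma$. Put
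$$\eta=\frac1{32(r+1)}.$$
Below, $e$ and $f$ range over idempotents, $d$ ranges over atoms, $u$ and $y$ range over the socle, and $a_0=1$. Let $\sigma_P$ be
$$\exists e\,\exists u\,\exists a_1\dots\exists a_r\ \big(\Sigma(a_1,\dots,a_{r-1})\wedge\Theta_1\wedge\Theta_2\wedge\Theta_3\big),$$
where
\begin{align*}
\Theta_1:&\quad\forall d\le e\ \ \Lg_{1/8}(a_r^3ud),\\
\Theta_2:&\quad\forall f\le e\ \ \bigwedge_{j=0}^r\Sm_\eta(a_juf),\\
\Theta_3:&\quad\forall y\ \Big[\Big(\exists d\le e\ \bigwedge_{j=0}^r\Sm_{1/8}(a_jyd)\Big)\vee\Big(\exists f\le e\ \Lg_{1/8}(yf)\Big)\Big].
\end{align*}
Let $(R,\psi)$ be a finite ring with a primitive character. We keep the notation of Section \ref{sec-sums}, and read $\sigma_P$ as in Note \ref{note-reading}.

\begin{claim}
If $\sigma_P$ has positive value in $(R,\psi)$, then $\Sigma$ has a solution in $\Z$.
\end{claim}

\begin{proof}
Fix witnesses $e,u,a_1,\dots,a_r$, and let $T\subseteq I$ correspond to $e$. For $i\in T$, let $H_i$ and $\delta_i$ be as in Section \ref{sec-local}, for the ring $R_i$ and the components of the $a_j$.

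Choose $y\in S$ such that, for each $i\in T$, the component $y_i$ attains the minimum in \eqref{eq-delta}. Then $H_i(y_i)\ge\frac14$ for all $i\in T$, so the first disjunct of $\Theta_3$ has value $0$ at $y$. Hence the second is positive, and $\|\psi(yf)\|>\frac18$ for some $f\le e$. By the triangle inequality,
\begin{equation}\label{eq-lower}
\sum_{i\in T}\delta_i>\tfrac18.
\end{equation}

Since $\Theta_2$ is positive, $\|\psi(a_juf)\|<2\eta$ for all $j$ and all $f\le e$. As $2\eta<\frac14$, Lemma \ref{lem-sum} gives
$$\sum_{i\in T}\|\psi(a_ju_i)\|<4\eta$$
for each $j$. Summing over $j$ we obtain
\begin{equation}\label{eq-upper}
\sum_{i\in T}H_i(u_i)<4(r+1)\eta=\tfrac18.
\end{equation}

By \eqref{eq-lower} and \eqref{eq-upper} there is an $i\in T$ with $H_i(u_i)<\delta_i$. Since $\Theta_1$ is positive, $\psi(a_r^3u_i)\ne0$. So Lemmas \ref{lem-integers} and \ref{lem-nowrap} apply in $R_i$. They give integers $n_j$, congruent to the $a_j$ modulo the maximal ideal of $R_i$, such that
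$$|n_jn_{j'}|<p_i/4$$
for all $j,j'$. Taking $j'=0$ shows that $|n_j|<p_i/4$ as well.

The $n_j$ satisfy $\Sigma$ modulo $p_i$. In each equation of $\Sigma$ the two sides differ by less than $p_i$ in absolute value. So the $n_j$ satisfy $\Sigma$ in $\Z$.
\end{proof}

\begin{claim}
Let $n_1,\dots,n_{r-1}$ be a solution of $\Sigma$ in $\Z$, and let $B$ be an integer with $B\ge2/\eta$ and $B\ge|n_j|$ for all $j$. If $p_i\ge4B^3$ for at least $4B$ indices $i$, then $\sigma_P$ has value $1$ in $(R,\psi)$.
\end{claim}

\begin{proof}
Let $T$ consist of exactly $4B$ such indices, and let $e$ be the corresponding idempotent. Take $a_j=n_j$ for $1\le j<r$, and $a_r=B$. Then $\Sigma$ holds in $R$.

For $i\in T$ we have $1/p_i\le1/(4B^3)$. So there is an integer $l_i$ with
$$\frac1{4B^3}\le\frac{l_i}{p_i}\le\frac1{2B^3}.$$
Choose $u\in S$ with $\psi(u_i)=l_i/p_i$ for all $i\in T$. Then $\|\psi(B^3u_i)\|\ge\frac14$ for $i\in T$, so $\Theta_1$ has value $1$.

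For $f\le e$ and any $j$,
$$\|\psi(a_juf)\|\le4B\cdot B\cdot\frac1{2B^3}=\frac2B\le\eta,$$
so $\Theta_2$ has value $1$.

Finally, let $y\in S$. There are two cases.

\medskip

{\bf Case 1}: $\|\psi(y_i)\|\le1/(8B)$ for some $i\in T$.

Then $\|\psi(a_jy_i)\|\le\frac18$ for all $j$, and the first disjunct of $\Theta_3$ has value $1$.

\medskip

{\bf Case 2}: $\|\psi(y_i)\|>1/(8B)$ for all $i\in T$.

Then $\sum_{i\in T}\|\psi(y_i)\|>\frac12$. By Lemma \ref{lem-sum} there is an $f\le e$ with $\|\psi(yf)\|\ge\frac14$, and the second disjunct has value $1$.
\end{proof}

The first claim gives (i). The second gives (ii), with $C=4B^3$.
\end{proof}

Let $\omega(m)$ denote the number of distinct prime factors of $m$.

\begin{cor}\label{cor-moduli}
Let $M$ be any set of positive integers on which $\omega$ is unbounded. Then the class
$$\{(\Z/m\Z,\psi_m):m\in M\}$$
is undecidable, and the set of sentences which vanish throughout it is not computably enumerable. When $M$ consists of all positive integers, or of all squarefree ones, this set of sentences is $\Pi^0_1$-complete.
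\end{cor}

\begin{proof}
If $\omega(m)\ge2C$ then $m$ has at least $C$ prime factors which are at least $C$. So the supremum of $\sigma_P$ over the class is $1$ if $P$ has a zero in $\Z$, and $0$ otherwise. By the negative solution of Hilbert's tenth problem \cite{Ma}, the set of $P$ with no zero in $\Z$ is $\Pi^0_1$-complete. For the upper bound in the last statement, note that the value of a sentence in $(\Z/m\Z,\psi_m)$ is a rational number computable from $m$ and the sentence.
\end{proof}

\begin{note}
Discarding exceptional moduli does not help. Since $\sum1/p$ diverges, the integers with at least $C$ prime factors $\geq C$ have natural density $1$. So the mean value of $\sigma_P$ over $m\le X$ tends to $1$ if $P$ has a zero in $\Z$, and is $0$ otherwise. Hence the theory of almost all moduli is also undecidable.

The proof of Corollary \ref{cor-moduli} works for any choice of primitive characters. It also works for the residue rings of the integers of a fixed number field, since boundedly many primes lie over each rational prime.
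\end{note}

\section{Where the Feferman-Vaught method survives}\label{sec-positive}

Theorem \ref{thm-finite} needs many factors, and it needs their characteristics to be large. We now show that for reduced rings both requirements are essential. Let $\cF$ be the class of finite fields with a nontrivial additive character. We use Hrushovski's theorem \cite{Hr} that $\cF$ is decidable. It is used only in this section.

The product of $(R,\psi)$ and $(R',\psi')$ is the ring $R\times R'$ with the character $(x,x')\mapsto\psi(x)+\psi'(x')$. For classes $\cC$ and $\cC'$, let $\cC\times\cC'$ be the class of all products of a member of $\cC$ with a member of $\cC'$.

\begin{lem}\label{lem-product}
If $\cC$ and $\cC'$ are decidable, then so is $\cC\times\cC'$.
\end{lem}

\begin{proof}
We show that from a formula $\phi(\bar x)$ and a rational $\epsilon>0$ one can compute finitely many formulas $\alpha_l,\beta_l$ such that, in every product, the value of $\phi$ at $(\bar a,\bar a')$ is within $\epsilon$ of
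\begin{equation}\label{eq-split}
\max_l\ \min\big(\alpha_l^{R}(\bar a),\ \beta_l^{R'}(\bar a')\big).
\end{equation}

Let each of $X,X'$ be either $\T$ or a cube with the supremum metric, and write $\rho$ for the metric on either. Let $F:X\times X'\to[0,1]$ be $L$-Lipschitz for the maximum of the two metrics. If the rational points $(s_l,s'_l)$ form a finite $\epsilon'$-net and $c_l=F(s_l,s'_l)$, then $F(s,s')$ is within $2L\epsilon'$ of
$$\max_l\ \min\big((c_l-L\rho(s,s_l))^+,\ (c_l-L\rho(s',s'_l))^+\big).$$

We now use induction on $\phi$. An equation holds in a product if and only if it holds in both factors, so it has the form \eqref{eq-split} exactly. For $g(\psi(t))$, apply the previous paragraph to $F(s,s')=g(s+s')$. A connective applied to expressions \eqref{eq-split} is a piecewise linear function of the values of the $\alpha$'s and $\beta$'s, so the previous paragraph applies again. Connectives have computable Lipschitz constants, so the errors can be controlled. A supremum over $(y,y')$ passes through \eqref{eq-split}, replacing $\alpha_l$ and $\beta_l$ by their suprema over $y$ and $y'$. An infimum is obtained from a supremum and $\neg$.

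For a sentence $\phi$ it follows that the supremum of $\phi$ over $\cC\times\cC'$ is within $\epsilon$ of
$$\max_l\ \min\big(\sup\nolimits_{\cC}\alpha_l,\ \sup\nolimits_{\cC'}\beta_l\big),$$
which we can approximate.
\end{proof}

For a prime $p$, let $\cD_p$ be the class of all finite products of members of $\cF$ of characteristic $p$. We include the zero ring as the empty product.

\begin{lem}\label{lem-fixed}
$\cD_p$ is decidable.
\end{lem}

\begin{proof}
In $\cD_p$ the character takes values in $\frac1p\Z/\Z$. Let $L_p$ be the classical language of rings with predicates $Q_j(x)$ for $\psi(x)=j/p$, where $0\le j<p$. A continuous sentence has a computable finite list of possible values on $\cD_p$, and each of them is expressed by an $L_p$-sentence. So it is enough to decide whether an $L_p$-sentence has a model in $\cD_p$. The zero ring can be checked directly.

First consider a finite field $k$ of characteristic $p$. The set $\wp(k)=\{y^p-y:y\in k\}$ is the kernel of the trace to $\F_p$. The nontrivial characters of $k$ are therefore exactly those given by
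$$Q_j(x)\Leftrightarrow cx-jd\in\wp(k),$$
with parameters $c\ne0$ and $d\notin\wp(k)$. By Ax's theorem \cite{Ax}, we can decide whether an $L_p$-sentence holds in some member of $\cF$ of characteristic $p$.

For a product of such fields, write $[[\phi]]$ for the set of indices at which $\phi$ holds. Then
$$Q_j(x)\Leftrightarrow\sum_{l=0}^{p-1}l\cdot\big|[[Q_l(x)]]\big|\equiv j\pmod p.$$
So we have a generalized product, in which the Boolean algebra of sets of indices is enriched by predicates for cardinality modulo $p$. (Such enrichments are studied in \cite{DM-boole}.) By the Feferman-Vaught theorem (\cite[Theorem 3.1]{FV}, and \cite[Section 2]{DM-supp} for function symbols), an $L_p$-sentence is effectively equivalent to a condition
$$\Psi([[\theta_1]],\dots,[[\theta_n]]),$$
where $\Psi$ is a formula of the enriched Boolean language and the $\theta_i$ are mutually exclusive and exhaustive $L_p$-sentences.

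The tuples $([[\theta_1]],\dots,[[\theta_n]])$ that occur are the partitions of finite sets in which the $i$-th part is empty whenever $\theta_i$ holds in no member of $\cF$ of characteristic $p$. We can determine those $i$. Whether some such partition satisfies $\Psi$ is then a question in the weak monadic second-order theory of $(\N,<)$, which is decidable \cite{Bu}.
\end{proof}

For $k,b\in\N$, let $\cR(k,b)$ be the class of finite reduced rings with a primitive character which have at most $k$ maximal ideals of residue characteristic greater than $b$.

\begin{thm}\label{thm-dichotomy}
Each class $\cR(k,b)$ is decidable. A class of finite reduced rings with primitive characters is contained in a decidable class of finite rings with primitive characters if and only if it is contained in some $\cR(k,b)$.
\end{thm}

\begin{proof}
A finite reduced ring is a product of fields, and a character of it is primitive if and only if it is nontrivial on every factor. Let $\cF_0$ be $\cF$ together with the zero ring. Then
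$$\cR(k,b)=\underbrace{\cF_0\times\dots\times\cF_0}_{k}\times\prod_{p\le b}\cD_p,$$
which is decidable by Hrushovski's theorem and Lemmas \ref{lem-product} and \ref{lem-fixed}.

Suppose a class lies in no $\cR(k,b)$. Then for every $C$ it has a member with at least $C$ maximal ideals of residue characteristic at least $C$. By Theorem \ref{thm-finite} and \cite{Ma}, every class of finite rings with primitive characters that contains it is undecidable.
\end{proof}

\begin{note}
The class $\cR(k,b)$ allows all primitive characters. We make no claim about the subclass of prime fields with the standard character, which \cite{Hr} relates to the distribution of roots of polynomial congruences. Nor do we treat non-reduced rings with few maximal ideals.
\end{note}

\section{Summability in the finite adeles}\label{sec-adeles}

Let $K$ be a number field and $V$ its set of finite places. For $v\in V$ let $\cO_v$, $\fp_v$, $k_v$ and $p_v$ be the valuation ring of $K_v$, its maximal ideal, the residue field and the residue characteristic. Let $\A$ be the ring of finite adeles of $K$, and put $\hat\cO=\prod_v\cO_v$. ``Almost all'' will mean ``all but finitely many''.

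Tate's character is $\psi(x)=\sum_v\psi_v(x_v)$, where $\psi_v$ is the composite
$$K_v\xrightarrow{\ \Tr\ }\Q_{p_v}\longrightarrow\Q_{p_v}/\Z_{p_v}\subseteq\T.$$
If $v$ is unramified, then $\psi_v$ is trivial on $\cO_v$ and nontrivial on $\fp_v^{-1}$.

We recall what can be said in the pure ring $\A$ (\cite[Section 5]{DM-supp}, \cite{DM-ad}). Idempotents correspond to subsets of $V$, and the atom $d$ corresponding to $v$ has $d\A\cong K_v$. So for each ring formula $\phi$, the Boolean value
$$[[\phi(\bar a)]]=\{v:K_v\models\phi(\bar a_v)\}$$
is a definable function of $\bar a$. One ring formula defines $\cO_v$ in every $K_v$ \cite{CDLM}. Hence $\hat\cO$ is definable, and so is the set $\Pi$ of all $\pi\in\hat\cO$ such that every $\pi_v$ is a uniformizer. An idempotent is \emph{finite}, meaning that the corresponding set is finite, if and only if it is divisible in $\A$ by an element of $\Pi$. None of these definitions depends on $K$.

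Given $\pi\in\Pi$ and $x\in\hat\cO$, put
$$\theta_v(x)=\psi_v(x_v/\pi_v).$$
For unramified $v$, this is a nontrivial character of $k_v$ evaluated at the residue of $x_v$. We call $x$ \emph{$\pi$-summable} if
$$\sum_{v\in V}\|\theta_v(x)\|<\infty.$$
The passage to the limit makes the approximate statements of Section \ref{sec-finite} exact.

\begin{lem}\label{lem-summable}
There is a formula $\mathit{Sum}(x,\pi)$ whose value, for $x\in\hat\cO$ and $\pi\in\Pi$, is $1$ if $x$ is $\pi$-summable and $0$ otherwise.
\end{lem}

\begin{proof}
With $e$ and $f$ ranging over finite idempotents, take
$$\exists f\,\forall e\,\forall z\ \big(ef\ne0\ \vee\ \pi z\ne ex\ \vee\ \Sm_{1/8}(z)\big).$$
For a finite idempotent $e$, corresponding to $E\subseteq V$, the equation $\pi z=ex$ has exactly one solution $z\in\A$, and
$$\psi(z)=\sum_{v\in E}\theta_v(x).$$

If $x$ is $\pi$-summable, choose $f$ so that the sum of the $\|\theta_v(x)\|$ outside $f$ is at most $\frac18$. This gives the value $1$.

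If it is not, then for every $f$ there is a finite set of places outside $f$ on which the $\|\theta_v(x)\|$ have sum at least $\frac12$. By Lemma \ref{lem-sum}, some subset $E$ of it gives $\|\psi(z)\|\ge\frac14$. So the value is $0$.
\end{proof}

Call $a\in\hat\cO$ \emph{bounded} if there is a $B$ such that, for almost all $v$, $a_v$ is congruent modulo $\fp_v$ to a rational integer of absolute value at most $B$. The next lemma is a version of the fact that the multipliers of $\ell^1$ are the bounded sequences.

\begin{lem}\label{lem-bounded}
Let $\pi\in\Pi$. An element $a\in\hat\cO$ is bounded if and only if $ax$ is $\pi$-summable for every $\pi$-summable $x$. Hence the bounded elements are defined by a formula with values in $\{0,1\}$ and without parameters.
\end{lem}

\begin{proof}
If $a$ is bounded by $B$, then $\|\theta_v(ax)\|\le B\|\theta_v(x)\|$ for almost all $v$. So $a$ preserves summability.

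Conversely, suppose $a$ preserves summability. For unramified $v$, let $\delta_v$ be given by \eqref{eq-delta} for the field $k_v$, the character induced by $\theta_v$, and the pair consisting of $1$ and the residue of $a_v$.

We claim that there is a $c>0$ with $\delta_v\ge c$ for almost all $v$. If not, choose distinct unramified places $v_3,v_4,\dots$ with $\delta_{v_n}<2^{-n}$. Let $x\in\hat\cO$ attain the minimum in \eqref{eq-delta} at each $v_n$ and vanish at all other places. Then
$$\|\theta_{v_n}(x)\|<2^{-n},\qquad\|\theta_{v_n}(ax)\|\ge\tfrac14.$$
So $x$ is $\pi$-summable and $ax$ is not, a contradiction.

Almost all $v$ are unramified and satisfy $\delta_v\ge c$ and $p_v\ge2/c$. For such a $v$ choose an integer $s$ with $cp_v/2\le s<cp_v$. By Lemma \ref{lem-integers}, $a_v$ is congruent modulo $\fp_v$ to an integer $n$ with
$$|n|<\frac{p_v}{4s}\le\frac1{2c}.$$
So $a$ is bounded.

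The required formula says that $a\in\hat\cO$ and
$$\forall\pi\in\Pi\ \forall x\in\hat\cO\ \big(\neg\mathit{Sum}(x,\pi)\vee\mathit{Sum}(ax,\pi)\big).\qedhere$$
\end{proof}

\section{Second-order arithmetic}\label{sec-second}

We take second-order arithmetic to be the theory of the two-sorted structure $(\Z,\mathcal P(\Z))$, with atomic formulas $x+y=z$, $xy=z$ and $x\in X$. Integers will be named by the bounded elements of $\hat\cO$, and sets of integers by arbitrary elements of $\hat\cO$.

Let $E\subseteq V$ be infinite. A name $a$ for an integer \emph{has value $n$ on $E$} if $a_v\equiv n\pmod{\fp_v}$ for almost all $v\in E$. A name $c$ for a set \emph{has value $C$ on $E$} if, for each $n\in\Z$, the equivalence
\begin{equation}\label{eq-square}
c_v+n\text{ is a square modulo }\fp_v\ \Leftrightarrow\ n\in C
\end{equation}
holds for almost all $v\in E$. In both cases the value is inherited by infinite subsets of $E$.

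\begin{lem}\label{lem-names}
(i) Every integer, and every set of integers, is the value on $V$ of some name.

(ii) For every name and every infinite $E\subseteq V$, there is an infinite subset of $E$ on which the name has a value.
\end{lem}

\begin{proof}
(i) An integer is a name for itself. Let $C\subseteq\Z$. We use the following standard consequence of Weil's bound for multiplicative character sums \cite[Theorem 5.41]{LN}. If $q$ is odd and $b_1,\dots,b_l\in\F_q$ are distinct, then the number of $c\in\F_q$ for which all the $c+b_i$ are nonzero, with prescribed quadratic characters, is $2^{-l}q+O_l(\sqrt q)$.

It follows that for each $N$, for almost all $v$, some $c_v\in\cO_v$ satisfies \eqref{eq-square} for all $|n|\le N$. At each $v$ choose $c_v$ to do this for the largest possible $N\le p_v$, and arbitrarily if there is no such $N$. These $N$ tend to infinity with $v$, so $c$ has value $C$ on $V$.

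(ii) For a bounded element this is the pigeonhole principle. For a name $c$ of a set, consider the sets
$$C_v=\{n\in\Z:c_v+n\text{ is a square modulo }\fp_v\}\qquad(v\in E).$$
By compactness of $\{0,1\}^{\Z}$, they converge pointwise along some infinite subset of $E$.
\end{proof}

\begin{thm}\label{thm-adeles}
There is a computable map, independent of $K$, assigning to each sentence $\Phi$ of second-order arithmetic a sentence whose value in $(\A,\psi)$ is $1$ if $\Phi$ is true and $0$ if $\Phi$ is false. The set of sentences with value $1$ in $(\A,\psi)$ is many-one equivalent to true second-order arithmetic.
\end{thm}

\begin{proof}
To each formula $\Phi$ of second-order arithmetic, written with $\neg,\wedge,\exists$, we attach a formula $\Phi^*$ with values in $\{0,1\}$. Its free variables are those of $\Phi$, now ranging over names, and a variable $e$ for an infinite idempotent. Let $E$ be the set of places corresponding to $e$.

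The formula $(x+y=z)^*$ says that $x_v+y_v\equiv z_v\pmod{\fp_v}$ for almost all $v\in E$, and $(xy=z)^*$ is defined in the same way. The formula $(x\in X)^*$ says that $X_v+x_v$ is a square modulo $\fp_v$ for almost all $v\in E$. These are ring formulas, by the facts recalled in Section \ref{sec-adeles}. The operation $*$ commutes with $\neg$ and $\wedge$. For a variable $w$ of either sort, $(\exists w\,\Phi)^*(e)$ is
$$\exists w\ \forall e'\le e\ \ \Phi^*(e',w),$$
where $w$ ranges over names of that sort and $e'$ over infinite idempotents. This is legitimate by Lemma \ref{lem-bounded}.

We show by induction on $\Phi$ that if the names substituted for the free variables all have values on $E$, then $\Phi^*(e)$ holds if and only if $\Phi$ is true of those values.

For $x+y=z$ and $xy=z$, this is because a nonzero integer lies in only finitely many $\fp_v$. For $x\in X$ it is the definition of the values. The cases of $\neg$ and $\wedge$ are immediate.

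Suppose $\exists w\,\Phi$ is true. By Lemma \ref{lem-names}(i), some name $w$ has a witness as its value on $V$. By induction $\Phi^*(e',w)$ holds for every infinite $e'\le e$.

Conversely, suppose $w$ is a name such that $\Phi^*(e',w)$ holds for every infinite $e'\le e$. By Lemma \ref{lem-names}(ii) we can choose $e'$ so that $w$ has a value on the corresponding set. The other names keep their values there. By induction, the value of $w$ is a witness for $\exists w\,\Phi$.

For a sentence $\Phi$, the required sentence is therefore $\Phi^*(1)$.

For the reduction in the other direction, code finite adeles by subsets of $\N$, using a common denominator and the local expansions. Equality, the ring operations and the $\Q/\Z$-valued function $\psi$ are then arithmetical. By induction on a continuous formula $\phi$, the relation $\phi(\bar a)>r$, for rational $r$, is definable in second-order arithmetic, effectively in $\phi$. A sentence has value $1$ if and only if its value exceeds every rational $r<1$.
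\end{proof}

\begin{cor}
If ZFC is consistent, there is a sentence whose value in $(\A,\psi)$ is not determined by ZFC.
\end{cor}

\begin{proof}
The assertion that every set of integers is constructible is a sentence of second-order arithmetic, and it is independent of ZFC. The equivalence between this sentence and its translation is provable in ZFC, by the proof of Theorem \ref{thm-adeles}.
\end{proof}

\begin{note}
The ring $\A$ is a definable direct factor of the full adele ring of $K$, and Tate's character restricts to $\psi$ on it, up to a choice of sign. So true second-order arithmetic also reduces to the continuous theory of the full adele ring with its character, although the pure ring is decidable \cite{W}. The reduction makes no use of the archimedean places or of the diagonal copy of $K$.
\end{note}

\end{document}
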